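\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exple}[thm]{Example}

\newcommand{\gr}{\mathrm{gr}}
\newcommand{\edge}{\mathrm{edge}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\str}{\mathrm{string}}
\newcommand{\goright}{\mathrm{right}}
\newcommand{\goleft}{\mathrm{left}}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}
\newcommand{\DGSM}{\mathrm{2DGSM}}
\newcommand{\MSOS}{\mathrm{MSOS}}

\begin{document}

\title{MSO definable string transductions\\
and two-way transducers:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Engelfriet and Hoogeboom proved that a partial function on strings is
definable in monadic second-order logic if and only if a deterministic
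two-way finite state transducer computes it. We give a short proof that
quotes only the theorem of B\"uchi and Elgot. The transducer follows the
edges of the output while holding three elements of a finite monoid. It
keeps them up to date by a device of Carnino and Lombardy, which we prove
in full. The argument needs no look-around, no preprocessing of the input,
and no closure under composition, either for machines or for logic.
\end{abstract}

\section*{Introduction}

Much of the appeal of language theory comes from theorems saying that a
way of describing objects and a way of computing them have the same reach.
The prototype is due to B\"uchi and Elgot \cite{buchi,elgot}: monadic
second-order (mso) logic describes precisely the languages that finite
automata accept. Engelfriet and Hoogeboom \cite{eh} found its counterpart
for functions, and the class they characterized is now known as that of
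the regular functions; see the surveys \cite{fr,mp}. The subject of this
paper is the proof of their theorem.

\medskip
On one side of the theorem stands the deterministic two-way finite state
transducer (2dgsm), an automaton that moves back and forth over a
read-only input and writes its output from left to right. On the other
side stands the mso definable transduction \cite{cou}. Here a string is
viewed as a path, the output nodes are taken from a fixed number of copies
of the input nodes, and formulas say which of them are joined by edges.

It is not hard to describe a machine by formulas. The difficulty lies in
the other direction. An output edge may join two input nodes that are far
apart, and its presence may depend on the whole input. A machine that goes
off to inspect the input cannot leave a mark to show where it came from.

\medskip
The proof in \cite{eh} overcomes this in stages. The formulas are first
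turned into a machine that jumps. The jumps are then simulated by a
machine with regular look-around, by splitting regular languages at marked
positions. Next, the look-around tests are precomputed by a chain of
transducers. Finally the chain is collapsed by the theorem of Chytil and
J\'akl \cite{chytil} that 2dgsm's are closed under composition, which
itself rests on a backtracking construction of Hopcroft and Ullman
\cite{hu}. For the easy direction, \cite{eh} uses the closure of mso
definable graph transductions under composition.

Carton and Dartois \cite{cd} follow the same stages for first-order logic.
Other approaches to the composition step have since been found, through
reversible transducers \cite{dfjl} and through Krohn--Rhodes
decompositions \cite{bs}. They replace the last stage, and one still has
to get from formulas to a composition of transducers.

\medskip
We build the final machine at once. By the theorem of B\"uchi and Elgot,
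the existence of an output edge between two input nodes depends only on
the values, in a finite monoid, of the three factors into which these
nodes cut the input. So the machine walks away from the source of the
edge, holding the three values, until they show that it has reached the
target. Each step adds a letter to the middle factor and removes it from
an outer one. If the monoid is a group, there is nothing more to prove. In
general a letter cannot be divided out, and one short lemma
(Lemma~\ref{lem:step}) deals with that.

The argument for this lemma is not new. Carnino and Lombardy
\cite[Section~4.1]{cl}, who credit Carton \cite{carton} for the
inspiration, use it to simulate an unambiguous one-way weighted automaton
by a deterministic two-way one. It is an algebraic form of the idea of
Hopcroft and Ullman. From \cite{eh} we keep the plan of tracing the output
path, with the factor crossed evaluated on the way, and the view of
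configurations as copies of nodes. Our contribution is to show that the
lemma, used in both directions inside a single loop, does the work of all
the stages above. Every proof known to us needs the theorem of B\"uchi and
Elgot and some form of backtracking. This one needs nothing else.

\medskip
Section~\ref{sec:prel} fixes notation and puts the theorem of B\"uchi and
Elgot in the form we use. Section~\ref{sec:machines} defines the machines
and proves the lemma just mentioned. Section~\ref{sec:mso} defines the
logical transductions. The equivalence is Theorem~\ref{thm:main} in
Section~\ref{sec:main}. It is the main theorem of \cite{eh} as stated
there, for partial functions and with no restriction on the empty string.

\section{Preliminaries}\label{sec:prel}

Alphabets are finite, $\lambda$ is the empty string, and $|w|$ is the
length of $w$. If $h:\Sigma^*\to M$ is a monoid morphism, we call $h(w)$
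the \emph{value} of $w$.

\paragraph{Graphs and logic.}
A \emph{graph} over $\Sigma$ consists of a finite set $V$ of unlabelled
nodes and a set $E\subseteq V\times\Sigma\times V$ of labelled edges.
Isomorphic graphs are identified. The \emph{mso formulas} over $\Sigma$
are built from $\edge_\sigma(x,y)$ (for $\sigma\in\Sigma$), $x=y$ and
$x\in X$ by Boolean connectives and by quantification over nodes and over
sets of nodes.

The formula $x\preceq y$ says that every set that contains $x$ and is
closed under following edges contains $y$; that is, a path leads from $x$
to $y$. We write $x\prec y$ for $x\preceq y\wedge x\neq y$.

\paragraph{String representation.}
A string $w=\sigma_1\cdots\sigma_n$ is represented by the graph $\gr(w)$
with nodes $0,\dots,n$ and edges $(i-1,\sigma_i,i)$ for $1\le i\le n$.
This is the edge representation of \cite{eh}. In particular,
$\gr(\lambda)$ is a single node. For $i\le j$, let
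$w[i,j]=\sigma_{i+1}\cdots\sigma_j$ be the factor between nodes $i$ and
$j$.

The graphs $\gr(w)$ are the models of a closed formula $\str$, which says
that some node has a path to every node, some node has no outgoing edge,
and no node has two outgoing edges.

\paragraph{Monoids.}
The one result we quote concerns the usual mso logic of strings, which
speaks of positions, their letters, and their successor relation.

\begin{prop}[\cite{buchi,elgot}]\label{prop:buchi}
The set of strings satisfying a closed mso formula is a regular language,
and a finite automaton for it can be constructed from the formula.
\end{prop}

\begin{lem}\label{lem:three}
Let $\Phi$ be a finite set of mso formulas over $\Sigma$, with free
variables among the node variables $x,y$. There is a morphism $h$ from
$\Sigma^*$ to a finite monoid $M$ such that, for all $\varphi\in\Phi$, all
$w\in\Sigma^*$ and all $0\le i\le j\le n=|w|$, the truth values of
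$\varphi(i,j)$ and $\varphi(j,i)$ in $\gr(w)$ are determined by the triple
\[
\bigl(\,h(w[0,i]),\ h(w[i,j]),\ h(w[j,n])\,\bigr).
\]
\end{lem}

\begin{proof}
We may assume that $\Phi$ is closed under exchanging $x$ and $y$. With new
symbols $\lend$ and $\#$, let
\[
L_\varphi=\{\,\lend u\#v\#t \mid u,v,t\in\Sigma^*,\
\gr(uvt)\models\varphi(|u|,|uv|)\,\}.
\]
In the string $\lend u\#v\#t$, the positions that do not carry $\#$ serve
as the nodes of $\gr(uvt)$. A $\sigma$-edge leads from one of them to the
next if the latter carries $\sigma$. The nodes $|u|$ and $|uv|$ are the
last such positions before the first and the second $\#$. Hence $\varphi$
can be rewritten as a closed formula defining $L_\varphi$, and $L_\varphi$
is regular by Proposition~\ref{prop:buchi}.

Take a deterministic automaton for each $L_\varphi$, and let $h$ map a
string to the tuple of state transformations it induces in these automata.
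Then $h(u)$, $h(v)$ and $h(t)$ determine whether
$\lend u\#v\#t\in L_\varphi$.
\end{proof}

Taking $i=j$, we see that the values of the prefix and the suffix at node
$i$ determine $\varphi(i)$ for each $\varphi(x)\in\Phi$. Taking $i=j=0$,
we see that $h(w)$ determines the truth of each closed formula in $\Phi$.

\section{Two-Way Machines}\label{sec:machines}

\paragraph{2dgsm.}
A \emph{deterministic two-way generalized sequential machine} has a finite
set $Q$ of states, an initial state $q_\ini$, a final state $q_f$,
alphabets $\Sigma$ and $\Gamma$, and a partial transition function
\[
\delta:(Q-\{q_f\})\times(\Sigma\cup\{\lend,\rend\})\to
Q\times(\Gamma\cup\{\lambda\})\times\{-1,0,+1\}.
\]
On an input $w$ of length $n$, the tape holds $\lend w\rend$ in positions
$0,\dots,n+1$. A \emph{configuration} is a pair of a state and a position,
and the computation starts in $(q_\ini,0)$. From the state and the scanned
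symbol, $\delta$ gives the next state, the output, and the displacement of
the head. The machine blocks if $\delta$ is undefined or if the head would
leave the tape.

If the computation reaches $q_f$, the machine \emph{accepts}, and the
image of $w$ is the string written. Otherwise $w$ has no image. The family
of partial functions computed in this way is $\DGSM$. It does not change
if one step may write several symbols, or if instructions have the
if-then-else form of \cite{eh}: steps with displacement $0$ can spread a
long output, or a case distinction on the scanned symbol, over several
states.

\paragraph{Walking.}
For $0\le i\le n$, we say that the machine is \emph{at node} $i$ of
$\gr(w)$ when its head is on position $i$. There it reads the label of the
edge on its left, or $\lend$ if there is none. By moving right and back it
can read the label of the edge on its right, or $\rend$.

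We may therefore describe a 2dgsm as a \emph{walker}: a deterministic
program with finite memory that steps between adjacent nodes of $\gr(w)$,
sees the edges next to it, and may write output. This description treats
left and right alike.

A walker that knows the value of the prefix on its left can keep it up to
date by multiplication when it steps to the right. The following lemma
lets it step to the left as well. The argument is that of
\cite[Section~4.1]{cl}.

\begin{lem}\label{lem:step}
Let $h$ be a morphism from $\Sigma^*$ to a finite monoid $M$. There are
walkers that write nothing and do the following on every $\gr(w)$, where
$n=|w|$.
\begin{enumerate}
\item Started at a node $i>0$ with $h(w[0,i])$ in memory, halt at node
$i-1$ with $h(w[0,i-1])$ in memory.
\item Started at a node $i<n$ with $h(w[i,n])$ in memory, halt at node
$i+1$ with $h(w[i+1,n])$ in memory.
\end{enumerate}
\end{lem}

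\begin{proof}
Part 2 is part 1 for the reversed string and the reversed multiplication.
For part 1, write $w[0,i]=p\sigma$ with $\sigma\in\Sigma$. Call a string
$v$ \emph{good} if
\[
h(v\sigma)\,g=h(v)\quad\text{for some } g\in M,
\]
and \emph{bad} otherwise. Whether $v$ is good, and which $g$ will do,
depends only on $h(v)$ and $\sigma$, so it can be looked up in a finite
table. Both cases are of use.
\begin{itemize}
\item[(G)] If a suffix $v$ of $p$ is good, with witness $g$, then
$h(p)=h(p\sigma)\,g$. Indeed, for $p=uv$ we have
$h(u)h(v)=h(u)h(v\sigma)g$.
\item[(B)] If $v$ is bad, then no prefix of $v$ has the value
$h(v\sigma)$. Indeed, if $v=v'v''$ and $h(v')=h(v\sigma)$, then $g=h(v'')$
would make $v$ good.
\end{itemize}

The walker steps to node $i-1$, remembering $\sigma$. If $\lambda$ is
good, it obtains $h(p)$ by (G) and halts. Otherwise it walks on to the
left, keeping the value of the suffix $v$ of $p$ that it has crossed, for
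as long as it can do so with $v$ remaining bad. When it stops there are
two possibilities. Either it is at node $0$, and $h(p)=h(v)$. Or the next
letter would extend $v$ to a good suffix of $p$, and (G) gives $h(p)$.

To find its way back, it walks to the right until the string crossed since
turning has the value $h(v)h(\sigma)$. As $v$ is bad, (B) shows that this
first happens when that string is $v\sigma$, that is, at node $i$. One
step to the left completes the task.
\end{proof}

\begin{exple}\label{ex:step}
Let $\Sigma=\{a,b,o\}$. Let $h(w)$ be the last letter of $w$ other than
$o$, and $h(w)=1$ if there is none. This is a morphism onto the monoid
$\{1,a,b\}$ in which $ma=a$ and $mb=b$ for all $m$. For $\sigma=a$, the
bad strings are those in $o^*$. If $p$ ends in $bo^k$, the walker crosses
$o^k$, sees $b$, and concludes that $h(p)=b$. On its way back the value of
the string crossed stays $1$, until the letter $\sigma$ changes it to $a$.
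\end{exple}

\section{MSO Definable String Transductions}\label{sec:mso}

We use the parameterless transductions of \cite{cou,eh}. Since our nodes
carry no labels, there is one node formula for each copy.

\begin{defn}
An \emph{mso definable graph transduction} from graphs over $\Sigma$ to
graphs over $\Gamma$ is given by a finite set $C$ of \emph{copy names} and
the following mso formulas over $\Sigma$:
\begin{itemize}
\item[--] a closed \emph{domain formula} $\varphi_\dom$,
\item[--] a \emph{node formula} $\varphi^c(x)$ for each $c\in C$,
\item[--] an \emph{edge formula} $\varphi^{c,d}_\gamma(x,y)$ for all
$c,d\in C$ and $\gamma\in\Gamma$.
\end{itemize}
It is defined on the graphs that satisfy $\varphi_\dom$. A \emph{copy} is
a pair of an input node $i$ and a name $c$, written $i^c$. The nodes of
the image are the copies $i^c$ for which $\varphi^c(i)$ holds. There is a
$\gamma$-edge from such a node $i^c$ to such a node $j^d$ if and only if
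$\varphi^{c,d}_\gamma(i,j)$ holds.

A partial function $f:\Sigma^*\to\Gamma^*$ belongs to $\MSOS$, the family
of \emph{mso definable string transductions}, if
$\{(\gr(w),\gr(z))\mid f(w)=z\}$ is an mso definable graph transduction.
\end{defn}

\begin{exple}
Over $\{a,b,o\}$, let $f$ replace each $o$ by the nearest $a$ or $b$ on
its left, if there is one, and reverse the result. Thus
$f(oaoboo)=bbbaao$. To define $f$, take a single copy name, the domain
formula $\str$, and keep all nodes. Put a $\gamma$-edge from $x$ to $y$ if
$y$ is the predecessor of $x$ and the last label other than $o$ before $x$
is $\gamma$, or there is no such label and $\gamma=o$.

With $h$ as in Example~\ref{ex:step}, and with $1$ printed as $o$, the
output is the list $h(w[0,n]),h(w[0,n-1]),\dots,h(w[0,1])$. So the task
solved by Lemma~\ref{lem:step} already arises for this very simple
transduction.
\end{exple}

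\section{Logic and Machines}\label{sec:main}

We take the two inclusions in turn. For the first, the output graph is
read off from the computation by reachability formulas. This is a standard
idea; compare \cite[Section~5]{cd}.

\begin{lem}\label{lem:easy}
$\DGSM\subseteq\MSOS$.
\end{lem}

\begin{proof}
Given a 2dgsm, let $C=Q\times\{0,1\}$. On an input of length $n$, identify
the configuration $(q,i)$ with the copy $i^{(q,0)}$ if $i\le n$, and with
$n^{(q,1)}$ if $i=n+1$. Call a relation on copies \emph{definable} if it
is given by an mso formula for each choice of the copy names.

For $\alpha\in\Gamma\cup\{\lambda\}$, write $\kappa\to_\alpha\kappa'$ if
one step leads from configuration $\kappa$ to configuration $\kappa'$ and
writes $\alpha$. This relation is definable, since it involves only equal
or adjacent nodes and the edges next to them. So is the union $\to$ of
these relations. Their reflexive and transitive closures are definable in
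the same way as $\preceq$, a set of copies being a tuple $(X_c)_{c\in C}$
of sets of nodes. We can therefore write formulas that say the following.
\begin{itemize}
\item[--] \emph{Domain:} the input satisfies $\str$, and
$(q_\ini,0)\to^*\kappa$ for some $\kappa$ with state $q_f$.
\item[--] \emph{Nodes:} $\kappa$ is kept if $(q_\ini,0)\to^*\kappa$, and
either $\kappa$ has state $q_f$ or the step from $\kappa$ writes a letter.
\item[--] \emph{Edges:} there is a $\gamma$-edge from $\kappa$ to
$\kappa'$ if $\kappa\to_\gamma\kappa''\to_\lambda^*\kappa'$ for some
$\kappa''$.
\end{itemize}
Suppose the machine accepts, with output $z=\gamma_1\cdots\gamma_k$. Being
deterministic, it repeats no configuration. Hence exactly $k+1$
configurations $\kappa_0,\dots,\kappa_k$ are kept, where $\kappa_{t-1}$
writes $\gamma_t$ and $\kappa_k$ is final. No $\lambda$-step starts in a
kept configuration, so the edges are exactly the triples
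$(\kappa_{t-1},\gamma_t,\kappa_t)$. The image is $\gr(z)$.
\end{proof}

For the second inclusion we combine Lemmas~\ref{lem:three}
and~\ref{lem:step}.

\begin{lem}\label{lem:hard}
$\MSOS\subseteq\DGSM$.
\end{lem}

\begin{proof}
Let $f$ be defined by $C$, $\varphi_\dom$, $\varphi^c$ and
$\varphi^{c,d}_\gamma$. We may assume that $\varphi^{c,d}_\gamma(x,y)$
includes the conjuncts $\varphi^c(x)$ and $\varphi^d(y)$, so that the edge
formulas describe exactly the edges of the output.

To provide a starting point, add a new copy name $s$. For $d\in C$, let
$\varphi^{s,d}_\lambda(x,y)$ say that $x$ is the first input node and that
$y^d$ is an output node without incoming output edge. We call these edge
formulas too. If $f(w)=z$, the edge formulas now describe a single path
that starts in $0^s$ and spells $z$, its first edge being labelled
$\lambda$. We construct a walker that follows this path.

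For each edge formula $\psi(x,y)$, put
\[
\goright_\psi(x)=\exists y\,(x\preceq y\wedge\psi(x,y)),\qquad
\goleft_\psi(x)=\exists y\,(y\prec x\wedge\psi(x,y)).
\]
Let $h:\Sigma^*\to M$ be given by Lemma~\ref{lem:three} for all these
formulas, the edge formulas, and $\varphi_\dom$. The walker stores a copy
name $c$ and three elements $\ell,m,r$ of $M$.

It first computes $h(w)$ in one sweep, and blocks if this value shows that
$\varphi_\dom$ fails. Otherwise it returns to node $0$, sets $c=s$,
$\ell=m=1$ and $r=h(w)$, and proceeds in rounds. Let $n=|w|$. Each round
starts in the following situation.
\begin{quote}
The walker is at a node $i$ such that $i^c$ lies on the path. It has
written the labels of the path up to $i^c$, and
$(\ell,m,r)=\bigl(h(w[0,i]),\,1,\,h(w[i,n])\bigr)$.
\end{quote}
The stored triple tells which of $\goright_\psi(i)$ and $\goleft_\psi(i)$
hold, where $\psi$ ranges over the edge formulas whose first copy name is
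$c$. If none holds, then $i^c$ is the end of the path, and the walker
accepts. Otherwise exactly one holds, since only one edge leaves $i^c$.
Let it belong to $\psi=\varphi^{c,d}_\alpha$, and let $j$ be the unique
node with $\psi(i,j)$.

\smallskip
If $\goright_\psi(i)$ holds, then $j\ge i$. The walker goes through the
nodes $k=i,i+1,\dots$, maintaining
\[
(\ell,m,r)=\bigl(h(w[0,i]),\ h(w[i,k]),\ h(w[k,n])\bigr).
\]
To cross a letter $\sigma$, it replaces $m$ by $m\,h(\sigma)$ and calls
Lemma~\ref{lem:step}(2), which makes the step and updates $r$. At each $k$
the triple tells whether $\psi(i,k)$ holds, so the walker can stop exactly
at $k=j$. There it replaces $\ell$ by $\ell m$.

\smallskip
If $\goleft_\psi(i)$ holds, it goes through $k=i,i-1,\dots$ instead,
maintaining
\[
(\ell,m,r)=\bigl(h(w[0,k]),\ h(w[k,i]),\ h(w[i,n])\bigr).
\]
Now it replaces $m$ by $h(\sigma)\,m$ and calls Lemma~\ref{lem:step}(1) to
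update $\ell$. Again the triple tells whether $\psi(i,k)$ holds. At $k=j$
it stops and replaces $r$ by $mr$.

\smallskip
In both cases it then writes $\alpha$ and sets $c=d$ and $m=1$. This
restores the situation above, one edge further along the path. After
$|z|+1$ such rounds the walker accepts, having written $z$.
\end{proof}

Lemmas~\ref{lem:easy} and~\ref{lem:hard} together give the theorem of
Engelfriet and Hoogeboom. All the constructions used are effective.

\begin{thm}\label{thm:main}
$\MSOS=\DGSM$, and the translations in both directions are effective.
\end{thm}

\paragraph{Finale.}
The machine of Lemma~\ref{lem:hard} can be written down directly from the
monoid. Besides the current edge formula and a few input symbols, its
control holds five elements of $M$: the triple $(\ell,m,r)$, and the two
values used during an excursion of Lemma~\ref{lem:step}.

The proof also reverses a dependency. The composition of two mso definable
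graph transductions is again mso definable \cite{cou}, a fact we have not
used. With Theorem~\ref{thm:main} it follows that $\DGSM$ is closed under
composition. Thus the theorem of Chytil and J\'akl, on which the proof in
\cite{eh} relies, becomes a consequence.

\end{document}
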